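\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\tM}{\tilde M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hol}{Hol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Weyl connections with special holonomy]{A short proof of the classification of Weyl connections with special holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g)$ be a compact Riemannian manifold and $D$ a closed, non-exact Weyl connection on $(M,[g])$. Belgun, Flamencourt and Moroianu determined the universal cover of $M$ when both $g$ and $D$ have special holonomy. We give a short proof of their classification, based on the divergence theorem and the maximum principle. It takes the holonomy theorems of de Rham, Berger--Simons and Kourganoff as its starting point. It does not use the holonomy classification of locally conformally K\"ahler manifolds, that of conformally related metrics, or the Tashiro--Miyashita theorem.
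\end{abstract}

\maketitle

\section{Introduction}

A torsion-free connection $D$ compatible with a conformal class $[g]$ is called a Weyl connection. If, near every point, it is the Levi-Civita connection of some metric in $[g]$, it is said to be closed, and if one such metric exists on the whole manifold, exact. On the universal cover, a closed Weyl connection always comes from a metric $h=e^{2\varphi}g$. Non-exactness means that some deck transformation rescales $h$.

On a compact manifold this restricts the holonomy of $h$. Following work of Belgun--Moroianu \cite{BM} and Matveev--Nikolayevsky \cite{MN}, Kourganoff \cite{Kou} showed that if $h$ is neither flat nor irreducible, then it splits off a Euclidean factor. One then speaks of a locally conformally product (LCP) structure. Let us call a restricted holonomy group {\it special} if it is different from $\mathrm{SO}(n)$. This note concerns the following question.

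\begin{prob}\label{problem}
For which compact Riemannian manifolds $(M^n,g)$, $n\ge3$, and which closed non-exact Weyl connections $D$ on $(M,[g])$, do $g$ and $D$ both have special holonomy?
\end{prob}

Belgun, Flamencourt and Moroianu \cite[Theorem 4.12]{BFM} answered it at the level of universal covers. Either $h$ is a cone and $g$ is the corresponding cylinder, or $D$ is LCP and $g=e^{-2\varphi}(g_{\R^q}+g_{N'})+g_2$ with $\varphi\in C^\infty(N')$. The precise statement is Theorem \ref{main} below. Their proof relies on the holonomy classification of compact locally conformally K\"ahler manifolds \cite{MMP}, on the classification of conformally related metrics with special holonomy \cite{Mor}, and on theorems of Tashiro--Miyashita \cite{TM}, K\"uhnel--Rademacher, Tod, Fried and Gallot. Moroianu and Pilca \cite{MPK,MPE,MPR} have since studied reducible Weyl connections that need not be closed. We reprove the classification without invoking any of these results.

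When $D$ is irreducible or flat, we show that the Lee form $d\varphi$ is parallel (Proposition \ref{irr}). The curvatures of $g$ and $h$ differ by a term built from one symmetric tensor $B$. The two holonomy reductions impose linear conditions on $B$, which we play against compactness.

When $D$ is LCP, the main point is that $\varphi$ is constant along the Euclidean factor. This comes from Yano's divergence formula, or from the maximum principle if $g$ has a parallel vector field. The translations of $\R^q$ are then isometries of $g$, and their covariant derivatives lie in the holonomy algebra of $g$. The other three theorems of \cite{BFM} follow quickly: $g$ is not K\"ahler (Theorem \ref{kahler}), it is not Einstein (Theorem \ref{einstein}), and if it is reducible it has the form above (Theorem \ref{red}).

The statements are those of \cite{BFM}, and several ideas are borrowed. The plan of showing first that the translations are isometries is from \cite{BFM}, as are the relation $\theta\in\R J\xi$ in the K\"ahler case and the use of Bochner's theorem in the Einstein case. When $h$ is K\"ahler, the intermediate goals in Cases (ii) and (iii) of Section \ref{secirr}, namely the trace identity and the commutation of the two complex structures, are those of \cite{MMP}, reached here by shorter arguments. Case (iii) ends with an argument of Vaisman \cite{Vai}, and the Killing field in Case (iv) is familiar from \cite{DM}. Lemmas \ref{conf} and \ref{par} combine an argument of Kostant \cite{Kos} with one that Moroianu and Pilca \cite{MPC} used for K\"ahler metrics. For LCP structures, a statement close to Lemma \ref{par} appears in \cite{FM}.

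\section{Preliminaries}

\subsection{Weyl connections}
Throughout, $(M,g)$ is compact and connected, of dimension $n\ge3$, with Levi-Civita connection $\nabla$. We write $g=\la\cdot,\cdot\ra$ and use it to identify vectors with 1-forms, and bilinear forms with endomorphisms. Our conventions are $\Delta=\dv\circ\operatorname{grad}$ and $(X\wedge Y)Z=\la X,Z\ra Y-\la Y,Z\ra X$. Skew-symmetric endomorphisms carry the scalar product for which $\la\alpha,X\wedge Y\ra=\la\alpha X,Y\ra$.

We fix a closed non-exact Weyl connection $D$. It is given by
\begin{equation}\label{weyl}
D_XY=\nabla_XY+\theta(X)Y+(\theta\wedge X)Y,
\end{equation}
where the {\it Lee form} $\theta$ is closed and not exact. In particular, a $D$-parallel skew-symmetric endomorphism $A$ satisfies
\begin{equation}\label{dA}
\nabla_XA=[A,\theta\wedge X]=A\theta\wedge X+\theta\wedge AX.
\end{equation}
In terms of the symmetric tensor $B:=\nabla\theta-\theta\otimes\theta+\frac12|\theta|^2g$, the curvatures of $D$ and $\nabla$ are related by \cite[Theorem 1.159]{Bes}:
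\begin{equation}\label{curv}
R^D_{X,Y}=R_{X,Y}+BX\wedge Y+X\wedge BY,\qquad \Ric^D=\Ric-(n-2)B-(\tr B)g.
\end{equation}
Note that
\begin{equation}\label{trB}
\tr B=\dv\theta+\tfrac{n-2}2|\theta|^2.
\end{equation}

\subsection{The universal cover}
Tensors on $M$ are identified with their lifts to the universal cover $\tM$, that is, with tensors invariant under $\Gamma:=\pi_1(M)$. On $\tM$ we have $\theta=d\varphi$, and $D$ is the Levi-Civita connection of $h:=e^{2\varphi}g$. Every element of $\Gamma$ changes $\varphi$ by an additive constant, and some of these constants are non-zero. Hence $\varphi$ is unbounded above and below, and $h$ admits a non-isometric homothety. All this persists when $M$ is replaced by a finite cover, which we do freely.

We write $\theta=\theta_0+d\psi$, where $\psi\in C^\infty(M)$ and $\theta_0\ne0$ is harmonic. Then $\varphi_0:=\varphi-\psi$ is a harmonic function on $\tM$. If $\Ric\ge0$, Bochner's theorem shows that $\theta_0$ is parallel and $\Ric(\theta_0,\theta_0)=0$.

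Let $\fg$ and $\fh$ be the bundles of holonomy algebras of $(\tM,g)$ and $(\tM,h)$. The curvature operator $R$ vanishes on $\fg^\perp$, while $R^D$ takes values in $\fh$. So \eqref{curv} gives
\begin{equation}\label{key}
B\alpha+\alpha B\in\fh\qquad\text{for every }\alpha\in\fg^\perp.
\end{equation}
For $\alpha=X\wedge Y$, the left-hand side is $BX\wedge Y+X\wedge BY$.

\subsection{Holonomy types}\label{types}
We use the Berger--Simons theorem in the following form \cite[Chapters 10 and 14]{Bes}. A simply connected, not necessarily complete, Riemannian manifold with irreducible special holonomy has holonomy $\mathrm U(n/2)$ or is Einstein. If it is Ricci-flat, its holonomy is $\mathrm{SU}(n/2)$, $\mathrm{Sp}(n/4)$, $\mathrm G_2$ or $\mathrm{Spin}(7)$. We also need the following result, which concerns $D$ alone.

\begin{thm}[{Kourganoff \cite[Theorem 1.5]{Kou}}]\label{kou}
If $h$ is reducible and not flat, then $(\tM,h)$ is isometric to $\R^q\times(N,g_N)$, where $q\ge1$ and $(N,g_N)$ is irreducible, non-flat and incomplete.
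\end{thm}

An Einstein metric with a non-isometric homothety is Ricci-flat. Hence, if $D$ has special holonomy, it is of one of three types.
\begin{itemize}
\item {\it Unitary type}: $n=2m$ and $\Hol(h)=\mathrm U(m)$. The $D$-parallel complex structure $I$ is unique up to sign, so we may assume that it is $\Gamma$-invariant.
\item {\it Spin type}: $\Hol(h)$ is trivial, $\mathrm{SU}(n/2)$, $\mathrm{Sp}(n/4)$, $\mathrm G_2$ or $\mathrm{Spin}(7)$. Then $\Ric^D=0$. Moreover, $\fh$ contains no non-zero decomposable 2-form, because $\fh$ annihilates a non-zero spinor \cite{Wan}, whereas such a form acts invertibly on spinors.
\item {\it LCP}: $h$ is reducible and not flat.
\end{itemize}
If $g$ has special holonomy, then after passing to a finite cover one of the following holds.
\begin{enumerate}
\item[(i)] $(\tM,g)$ has a parallel unit vector field.
\item[(ii)] $TM=T_1\oplus T_2$ is an orthogonal $\nabla$-parallel splitting, with ranks $n_1\ge n_2\ge2$.
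\item[(iii)] $(M,g,J)$ is K\"ahler, with $n=2m$.
\item[(iv)] $\Ric=\lambda g$ with $\lambda<0$.
\end{enumerate}
Indeed, if $g$ is reducible and (i) fails, its de Rham factors have dimension at least 2 and are permuted by $\Gamma$, which gives (ii). If $g$ is irreducible, it is of type (iii) or Einstein, and $\lambda\ge0$ would make $\theta_0$ parallel.

\subsection{Three lemmas on vector fields}
The first lemma needs neither compactness nor completeness. It will be applied to $h$ as well as to $g$.

\begin{lem}\label{conf}
On a simply connected Riemannian manifold with holonomy algebra $\mathfrak k\neq\mathfrak{so}(n)$, let $\zeta$ be a vector field with $\nabla\zeta=f\,\mathrm{id}+\Lambda$, where $\Lambda$ is skew-symmetric. Let $\perp$ denote the projection onto $\mathfrak k^\perp$. Then
\[
\nabla_X\Lambda^\perp=(df\wedge X)^\perp\qquad\text{and}\qquad\dv(C\,df)=0,
\]
where $C$ is a parallel positive definite symmetric endomorphism, independent of $\zeta$.
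\end{lem}

\begin{proof}
Put $E_X:=\nabla_X\Lambda-R_{X,\zeta}-df\wedge X$. The definition of $R_{X,Y}\zeta$ and the Bianchi identity give $E_XY=E_YX$. Since each $E_X$ is skew-symmetric, $E=0$. As $R_{X,\zeta}\in\mathfrak k$, the first formula follows. Contracting it gives $\delta\Lambda^\perp=C\,df$, where
\[
\la Cv,w\ra:=\sum_i\la(v\wedge e_i)^\perp,(w\wedge e_i)^\perp\ra
\]
for an orthonormal basis $(e_i)$. The second formula is then $\delta^2=0$. Finally, $C$ is positive definite because for $v\ne0$ the elements $v\wedge e_i$ generate $\mathfrak{so}(n)$.
\end{proof}

\begin{lem}\label{par}
Suppose that $D$ has special holonomy, and let $\nu$ be a $\nabla$-parallel vector field on $\tM$. Then $b:=\theta(\nu)$ is constant and $\theta\wedge\nu\in\fh$.
\end{lem}

\begin{proof}
By \eqref{weyl},
\begin{equation}\label{Dnu}
D\nu=b\,\mathrm{id}+\theta\wedge\nu,
\end{equation}
so Lemma \ref{conf} applies to $\nu$ on $(\tM,h)$. Let $(\nu_j)$ be an orthonormal basis of the space of $\nabla$-parallel fields, on which $\Gamma$ acts orthogonally. The functions $b_j:=\theta(\nu_j)$ are annihilated by the elliptic operator $L:=\dv^h(C\operatorname{grad}^h\,\cdot\,)$. Hence $L(\sum b_j^2)\ge0$, with equality only where all $db_j$ vanish. The function $\sum b_j^2$ is $\Gamma$-invariant, so it attains its maximum and is constant by Hopf's maximum principle. Thus every $b_j$ is constant.

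By Lemma \ref{conf} again, the component $A_j$ of $\theta\wedge\nu_j$ in $\fh^\perp$ is $D$-parallel. From \eqref{dA} we get
\[
\dv(A_j\nu_j)=(n-2)\la A_j\theta,\nu_j\ra=(n-2)|A_j|^2.
\]
The field $\sum A_j\nu_j$ is $\Gamma$-invariant, so integration over $M$ gives $A_j=0$.
\end{proof}

\begin{lem}\label{hol}
Suppose that $(M,g,J)$ is K\"ahler. There is no real holomorphic vector field $K$ on $\tM$ such that $e^\varphi K$ is $\Gamma$-invariant up to sign and $\theta$ is at each point a multiple of $JK$.
\end{lem}

\begin{proof}
The form $J\theta_0$ is harmonic, hence closed. So $\varphi_0$ is the real part of a holomorphic function $F$ on $\tM$ whose differential is $\Gamma$-invariant. Given such a field $K$, the holomorphic function $K(e^F)$ has $\Gamma$-invariant modulus $e^{-\psi}|dF(e^\varphi K)|$, and is therefore constant.

Since $\theta(K)=0$, the function $\varphi$ is constant on each orbit of $K$, so $|K|$ and $|e^F|$ are bounded on it. The orbit is thus defined for all time, and $e^F$ is a bounded affine function of time. Hence $dF(K)=0$. This gives $\theta_0(JK)=0$, so $\la\theta,\theta_0\ra=0$. But $\int_M\la\theta,\theta_0\ra=\int_M|\theta_0|^2>0$.
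\end{proof}

\section{Irreducible or flat Weyl holonomy}\label{secirr}

In this section $g$ has special holonomy and $D$ is of unitary or spin type. We show that $\theta$ is parallel in Case (i), and that the other cases do not occur. Two elementary facts will be used for an orthogonal complex structure $I$. The form $X\wedge Y-IX\wedge IY$ anticommutes with $I$, so it is orthogonal to $\mathfrak u(m)$. A non-zero form $X\wedge Y$ commutes with $I$ only if $X$ and $Y$ span a complex line.

\medskip
{\bf Case (i).} Let $\nu$ be a parallel unit field. By Lemma \ref{par}, $b=\theta(\nu)$ is constant and $\theta\wedge\nu\in\fh$. For spin type this forces $\theta=b\nu$. For unitary type it gives $\theta=b\nu+b'I\nu$ for some function $b'$. If $b$ were zero, \eqref{Dnu} would make the plane spanned by $\nu$ and $I\nu$ $D$-parallel, so $b\ne0$. For a unit vector $X$ orthogonal to this plane, \eqref{dA} gives $\nabla_X(I\nu)=bIX-b'X$. Therefore $0=d\theta(X,IX)=2bb'$, and again $\theta=b\nu$.

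\medskip
{\bf Case (ii).} We first find orthonormal bases $(e_i)$ of $T_1$ and $(f_j)$ of $T_2$, at any given point, such that
\begin{equation}\label{ij}
B(e_i,e_i)+B(f_j,f_j)=0\qquad\text{for }i\ne j.
\end{equation}
Note that $e_i\wedge f_j\in\fg^\perp$, so $Be_i\wedge f_j+e_i\wedge Bf_j\in\fh$ by \eqref{key}. For spin type, $B$ preserves $T_1$ and $T_2$ by \eqref{curv}, and we take bases of eigenvectors. The element of $\fh$ just obtained is then decomposable, hence zero. For unitary type, the singular value decomposition provides bases with $\la Ie_i,f_j\ra=0$ for $i\ne j$. Pairing with $e_i\wedge f_j-Ie_i\wedge If_j\in\fh^\perp$ then gives \eqref{ij}.

It follows that
\[
\tfrac1{n_1}\tr_{T_1}B+\tfrac1{n_2}\tr_{T_2}B=0.
\]
Indeed, if $n_1=n_2$, we sum \eqref{ij}. If $n_1>n_2$, taking $i=n_1$ shows that all $B(f_j,f_j)$ have the same value, and then all $B(e_i,e_i)$ have the opposite value. Writing $\theta=\theta_1+\theta_2$, we have $\tr_{T_i}B=\dv\theta_i-|\theta_i|^2+\frac{n_i}2|\theta|^2$. Integration gives
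\[
\int_M\big(1-\tfrac1{n_1}\big)|\theta_1|^2+\big(1-\tfrac1{n_2}\big)|\theta_2|^2=0,
\]
which contradicts $\theta\neq0$.

\medskip
{\bf Case (iii).} For spin type, $B$ commutes with $J$ by \eqref{curv}. The field $K:=e^{-\varphi}J\theta$ satisfies $\nabla K=e^{-\varphi}J(B-\frac12|\theta|^2)$, so it is holomorphic. This contradicts Lemma \ref{hol}.

Let now $D$ be of unitary type. Put $\omega:=\la J\cdot,\cdot\ra$ and $\Omega:=\la I\cdot,\cdot\ra$, so that $d\omega=0$ and $d\Omega=-2\theta\wedge\Omega$.

Suppose first that $m=2$. On a compact complex surface with even first Betti number, each class in $H^1(M,\R)$ is the real part of a closed holomorphic 1-form \cite[Chapter IV, \S2]{BHPV}. This applies to $(M,I)$, since $g$ is K\"ahler. So $\theta=\eta+du$ with $I\eta$ closed, and
\[
d(e^{2u}\Omega\wedge I\eta)=-2e^{2u}\,\eta\wedge I\eta\wedge\Omega.
\]
Stokes' theorem gives $\eta=0$, a contradiction. From now on $m\ge3$.

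{\it Step 1: $\tr B=0$ at every point where $[I,J]\ne0$.} The symmetric endomorphism $-\frac12(IJ+JI)$ commutes with $I$ and $J$. On an eigenspace $V$ with eigenvalue $\kappa$ we have $[I,J]^2=-4(1-\kappa^2)$, so $|\kappa|\le1$, and we can choose $V$ with $|\kappa|<1$. Let $\alpha$ be equal to $[I,J]$ on $V$ and to zero on $V^\perp$. It anticommutes with $I$ and $J$, so it lies in $\fg^\perp\cap\fh^\perp$. Pairing \eqref{key} with $\alpha$ gives $\tr_VB=0$.

Let $V'$ be another eigenspace, with eigenvalue $\kappa'$. Apply \eqref{key} to $X\wedge Y-JX\wedge JY$ and pair with $X\wedge Y-IX\wedge IY$, where $X\in V$ and $Y\in V'$ are unit vectors. We obtain
\[
B(X,X)+B(Y,Y)+\kappa'B(JX,IX)+\kappa B(JY,IY)=0.
\]
Summing over orthonormal bases of $V$ and $V'$ yields
\[
(1+\kappa\kappa')(\dim V'\,\tr_VB+\dim V\,\tr_{V'}B)=0.
\]
Hence $\tr_{V'}B=0$ as well.

{\it Step 2: $I$ and $J$ commute.} By \eqref{dA} we have $\nabla_\theta I=0$, so $w:=|[I,J]|^2$ is constant along $\theta$. Step 1 and \eqref{trB} give
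\[
0=\int_Mw\tr B=\tfrac{n-2}2\int_Mw|\theta|^2.
\]
On the open set $\{w\ne0\}$ we thus have $\theta=0$, so $\nabla I=0$ and $dw=0$ there. Hence $w$ is constant on $M$, and it is zero because $\theta\ne0$.

{\it Step 3: conclusion.} We now have $TM=T_+\oplus T_-$ with $I=\pm J$ on $T_\pm$. Write $\theta=\theta_++\theta_-$. The endomorphism $\nabla_XI$ commutes with $J$ and anticommutes with $I$, so it exchanges $T_+$ and $T_-$. By \eqref{dA}, this means that $\theta_\pm\wedge X$ commutes with $I$ for all $X\in T_\pm$. Thus $\theta_\pm=0$ unless $T_\pm$ has rank 2. As $m\ge3$, after changing the sign of $I$ if necessary, $T_+$ has rank 2 and contains $\theta$.

The form $\sigma:=\omega-\Omega$ vanishes on $T_+$ and equals $2\omega$ on $T_-$. Therefore $d\sigma=2\theta\wedge\Omega=-\theta\wedge\sigma$, and
\[
d(e^\psi\sigma\wedge J\theta_0\wedge\omega^{m-2})=-e^\psi\,\theta_0\wedge J\theta_0\wedge\sigma\wedge\omega^{m-2}.
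\]
Since $\sigma$ is semi-positive of complex rank $m-1\ge2$, the form $\sigma\wedge\omega^{m-2}$ is strictly positive. Stokes' theorem gives $\theta_0=0$, a contradiction.

\medskip
{\bf Case (iv).} For spin type, \eqref{curv} gives $n\lambda=2(n-1)\tr B$. This is impossible, since $\tr B$ has positive integral by \eqref{trB}.

For unitary type, $B$ commutes with $I$ by \eqref{curv}. Using \eqref{dA}, we find that $K:=e^{-\varphi}I\theta$ satisfies
\[
\nabla K=e^{-\varphi}\big(IB+\tfrac12|\theta|^2I+I\theta\wedge\theta\big),
\]
so $K$ is a Killing field. Bochner's formula reads $\frac12\Delta|K|^2=\|\nabla K\|^2-\lambda|K|^2$, where $\|\cdot\|$ is the Hilbert--Schmidt norm. The skew-symmetry of $\nabla K$ gives $2\,\big|d|K|\big|^2\le\|\nabla K\|^2$. Hence $\Delta\log|K|\ge-\lambda>0$ wherever $K\neq0$. But $e^{\varphi_0}|K|=e^{-\psi}|\theta|$ attains a positive maximum. At that point $\Delta\log|K|\le0$, because $\varphi_0$ is harmonic. This is a contradiction.

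\medskip
The four cases together give the following result.

\begin{prop}\label{irr}
Suppose that $g$ and $D$ have special holonomy, and that $D$ is irreducible or flat. Then $\nabla\theta=0$.
\end{prop}

\section{Reducible Weyl holonomy}

Assume now that $D$ is LCP, and write $(\tM,h)=\R^q\times(N,g_N)$ as in Theorem \ref{kou}. The $D$-parallel vector fields are the constant fields on $\R^q$. For such a field $\zeta$, of unit length for $h$, we set
\[
\xi:=e^\varphi\zeta,\qquad a:=\theta(\xi).
\]
Then $|\xi|=1$, and \eqref{weyl} gives
\begin{equation}\label{dxi}
\nabla_X\xi=-aX+\la X,\xi\ra\theta.
\end{equation}
The fields $\xi$ form a sphere $S^{q-1}$ on which $\Gamma$ acts orthogonally. Averaging over this sphere turns the functions and vector fields built from $\xi$ below into $\Gamma$-invariant ones. In this section, $\int$ means this average followed by integration over $M$. In particular, divergences have integral zero.

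The metric $g$ is called {\it adapted} if $a=0$ for every $\xi$, that is, if $\varphi$ is constant along $\R^q$.

\begin{lem}\label{kostant}
If $g$ is adapted and has special holonomy, then $\nabla\zeta=e^{-\varphi}\,\xi\wedge\theta\in\fg$.
\end{lem}

\begin{proof}
The formula for $\nabla\zeta$ follows from \eqref{dxi}. By Lemma \ref{conf} with $f=0$, the component of $\nabla\zeta$ in $\fg^\perp$ is parallel. Its norm is thus a constant bounded by $e^{-\varphi}|\theta|$, and the infimum of this function is zero.
\end{proof}

To prove that $g$ is adapted we use Yano's formula \cite{Yan}, a contraction of the definition of the curvature:
\begin{equation}\label{yano}
\dv\big((\dv Y)X-\nabla_XY\big)=\dv X\,\dv Y-\tr(\nabla X\circ\nabla Y)-\Ric(X,Y).
\end{equation}
By \eqref{dxi} we have $\dv\xi=-(n-1)a$ and $\tr(\nabla\xi\circ\nabla\xi)=(n-1)a^2$. So for $X=Y=\xi$ the formula becomes
\begin{equation}\label{ricxi}
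\Ric(\xi,\xi)=(n-1)(n-2)a^2+\dv\big(\theta+(n-2)a\xi\big).
\end{equation}

\subsection{The K\"ahler case}

\begin{thm}\label{kahler}
If $D$ is LCP, then $(M,g)$ is not K\"ahler.
\end{thm}

\begin{proof}
Suppose that $(M,g,J)$ is K\"ahler. From $\nabla_X(J\xi)=-aJX+\la X,\xi\ra J\theta$ we get
\[
\dv(J\xi)=\la J\theta,\xi\ra,\qquad\tr\big(\nabla(J\xi)\circ\nabla(J\xi)\big)=\la J\theta,\xi\ra^2-(n-2)a^2.
\]
Thus \eqref{yano} gives $\int\Ric(J\xi,J\xi)=(n-2)\int a^2$. Since $\Ric$ is $J$-invariant, comparison with \eqref{ricxi} yields $(n-2)^2\int a^2=0$. So $g$ is adapted.

By Lemma \ref{kostant}, $\nabla\zeta=e^{-\varphi}\xi\wedge\theta$ commutes with $J$. Hence $\zeta$ is holomorphic and $\theta\in\R J\xi$. As this holds for every $\xi$ and $\theta\ne0$, we have $q=1$. Then $e^\varphi\zeta$ is $\Gamma$-invariant up to sign, which contradicts Lemma \ref{hol}.
\end{proof}

\subsection{The Einstein case}

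\begin{thm}\label{einstein}
If $D$ is LCP, then $(M,g)$ is not Einstein.
\end{thm}

\begin{proof}
Suppose that $\Ric=\lambda g$. We have $\lambda\le0$ because $\theta_0\ne0$. Integrating \eqref{ricxi} gives $\lambda=0$ and $a=0$, and then \eqref{ricxi} says that $\dv\theta=0$. So $\theta$ is harmonic, hence parallel. By \eqref{dxi}, $0=\xi(a)=\la\theta,\nabla_\xi\xi\ra=|\theta|^2$, a contradiction.
\end{proof}

\subsection{The reducible case}

\begin{lem}\label{adapted}
If $D$ is LCP and $(\tM,g)$ is reducible, then $g$ is adapted.
\end{lem}

\begin{proof}
The metric $g$ is of type (i) or (ii).

{\bf Case (i).} Let $\nu$ be a $\nabla$-parallel unit field, so that $|\nu|_h=e^\varphi$. Since $\fh$ annihilates $\zeta$, Lemma \ref{par} and \eqref{Dnu} give $D_\zeta\nu=b\zeta$, with $b$ constant. Consider a line in the direction of $\zeta$ in a leaf $\R^q\times\{y\}$ on which $R^D\ne0$. Along this line $|R^D|_h$ is a non-zero constant, while $e^{2\varphi}|R^D|_h=|R^D|_g$ is bounded by compactness. So $|\nu|_h$ is bounded on the line. But $h(\nu,\zeta)$ has derivative $b$ along it, whence $b=0$. Therefore $D_\zeta\nu=0$ on all of $\tM$, and $\zeta(e^\varphi)=\zeta(|\nu|_h)=0$.

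{\bf Case (ii).} Let subscripts denote components in $T_1$ and $T_2$, and put $a_i:=\theta(\xi_i)$ and $c:=|\xi_1|^2$. Thus $a=a_1+a_2$. Projecting \eqref{dxi} gives $\nabla_X\xi_i=-aX_i+\la X,\xi\ra\theta_i$, whence
\[
\dv\xi_i=a_i-n_ia,\qquad\tr(\nabla\xi_1\circ\nabla\xi_2)=a_1a_2,\qquad dc=2(a_1\xi_2-a_2\xi_1).
\]
Consider the field
\[
Z:=(\dv\xi_2)\xi_1-\nabla_{\xi_1}\xi_2=(a_2-n_2a)\xi_1-c\,\theta_2.
\]
Using \eqref{yano} and $\Ric(\xi_1,\xi_2)=0$, we compute
\[
\dv Z=n_2(n_1-1)\,aa_1+n_1(n_2-1)\,aa_2,\qquad Z(c)=2(n_2-1)\,c\,aa_2.
\]
A suitable power of $c$ makes the coefficients of $aa_1$ and $aa_2$ equal. Namely, for $k:=\frac{n_1-n_2}{2(n_2-1)}\ge0$, bounded convergence gives
\[
0=\lim_{\varepsilon\to0^+}\int\dv\big((c+\varepsilon)^kZ\big)=n_2(n_1-1)\int c^ka^2.
\]
So $\xi_1$ vanishes on the open set $\{a\ne0\}$. On this set we then have $0=\nabla_X\xi_1=-aX$ for all $X\in T_1$, so the set is empty.
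\end{proof}

\begin{thm}\label{red}
Suppose that $D$ is LCP and that $(\tM,g)=(M_1,g_1)\times(M_2,g_2)$, with factors of positive dimension. Then, after exchanging the factors if necessary, $T\R^q\subset TM_1$ and
\[
M_1=\R^q\times N',\qquad\varphi\in C^\infty(N'),\qquad g_1=e^{-2\varphi}(g_{\R^q}+g_{N'}),
\]
where $(N',g_{N'})$ is incomplete.
\end{thm}

\begin{proof}
By Lemmas \ref{adapted} and \ref{kostant}, $\nabla\zeta$ preserves $TM_1$ and $TM_2$. Hence $\zeta=\zeta_1+\zeta_2$, where $\zeta_i$ is a Killing field on $M_i$. Since $\nabla\zeta$ has rank at most 2, at each point $(x_1,x_2)$ one of the skew-symmetric endomorphisms $\nabla\zeta_1(x_1)$ and $\nabla\zeta_2(x_2)$ is zero. The variables being independent, one of them vanishes identically, say $\nabla\zeta_2$. Then $|\zeta_2|$ is a constant bounded by $|\zeta|=e^{-\varphi}$, so $\zeta_2=0$. Thus $\zeta$ is a vector field on $M_1$, and $\varphi=-\log|\zeta|$ is a function on $M_1$. As $\varphi$ is not constant, the same factor $M_1$ occurs for every $\zeta$.

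The components of the projection $s:\tM\to\R^q$ have $h$-gradients tangent to $M_1$, so $s$ is a submersion defined on $M_1$. With $N':=s^{-1}(0)\subset M_1$, we have $N=N'\times M_2$. The translations of $\R^q$ act on $M_1$ only, so $M_1=\R^q\times N'$. Restricting $h$ to a slice $M_1\times\{x_2\}$ gives $e^{2\varphi}g_1=g_{\R^q}+g_{N'}$, and $\varphi\in C^\infty(N')$ because $g$ is adapted. Finally, the warped product $g_N=g_{N'}+e^{2\varphi}g_2$ is incomplete while $g_2$ is complete, so $g_{N'}$ is incomplete.
\end{proof}

We can now state and prove the classification of \cite{BFM}. The triples $(\tM,g,\varphi)$ below are those called for in Problem \ref{problem}: $g$ and $e^{2\varphi}g$ have special holonomy, and a cocompact group of deck transformations acts by isometries of $g$ and by homotheties, not all isometric, of $e^{2\varphi}g$.

\begin{thm}\label{main}
Let $(M^n,g)$, $n\ge3$, be a compact Riemannian manifold with special holonomy, and let $D$ be a closed non-exact Weyl connection on $(M,[g])$ with special holonomy. Then, up to a constant rescaling of $g$, the triple $(\tM,g,\varphi)$ has one of the following forms.
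\begin{enumerate}
\item $\tM=\R\times S$, $g=dt^2+g_S$ and $\varphi=t$, where $(S,g_S)$ is a complete Sasakian manifold, a round sphere, a compact nearly K\"ahler manifold or a compact nearly parallel $\mathrm G_2$ manifold.
\item $\tM=\R^q\times N'\times M_2$ and $g=e^{-2\varphi}(g_{\R^q}+g_{N'})+g_2$, where $q\ge1$, $\varphi\in C^\infty(N')$, $(M_2,g_2)$ is complete and $(N',g_{N'})$ is incomplete.
\end{enumerate}
\end{thm}

\begin{proof}
If $D$ is LCP, Theorems \ref{kahler} and \ref{einstein} exclude types (iii) and (iv) of Section \ref{types}. So $(\tM,g)$ is a Riemannian product by de Rham's theorem, and Theorem \ref{red} gives (2).

Otherwise $\theta$ is parallel by Proposition \ref{irr}. Rescale $g$ so that $|\theta|=1$. Then $(\tM,g)=(\R\times S,dt^2+g_S)$ with $t=\varphi$ and $S$ complete and simply connected, and $h=dr^2+r^2g_S$ is the cone over $S$, with $r=e^t$. If $h$ is K\"ahler, $S$ is Sasakian by definition. If $h$ is flat, $S$ has constant curvature 1 and is a round sphere. The remaining holonomy groups are $\mathrm G_2$ and $\mathrm{Spin}(7)$, for which the base of a cone is nearly K\"ahler and nearly parallel $\mathrm G_2$ respectively \cite{Bar}. In these two cases $h$ is Ricci-flat, so $\Ric^S=(n-2)g_S$, and $S$ is compact by Myers' theorem.
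\end{proof}

\begin{rem}
In case (1) the Lee form is parallel on $M$ itself, so $(M,g)$ is Vaisman whenever a complex structure for which $h$ is K\"ahler descends to $M$. If $S$ is compact, $\Gamma$ acts on $t$ through a discrete group of translations, and $M$ is the mapping torus of an isometry of a finite quotient of $S$. This recovers the description in \cite[Proposition 3.1]{BFM}.
\end{rem}

\end{document}
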